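\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{enumeratei}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}

\def\cent#1#2{{\bf C}_{#1}(#2)}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}

\begin{document}

\title[The L\'evai--Pyber conjecture for solvable groups]{The L\'evai--Pyber conjecture for solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\'evai and Pyber conjectured that if the solutions of $x^n=1$ in a profinite group have positive Haar measure, then they include a coset of an open subgroup. We prove this for every square-free $n$ and every solvable profinite group, and more generally for prosolvable groups with solvable Sylow subgroups. Together with recent examples of Yankovskiy, this shows that the conjecture holds for all solvable groups exactly when $n$ is square-free. The main step is a probability gap for the equation $x^n=1$ on cosets of finite solvable groups.
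\end{abstract}

\maketitle

\section{Introduction}\label{Sect 1}

Let $G$ be a profinite group, let $\mu$ be its normalized Haar measure and, for a positive integer $n$, set $X_n(G)=\{g\in G : g^n=1\}$. If $X_n(G)$ contains a coset of an open subgroup, then it has positive measure. L. L\'evai and L. Pyber conjectured in \cite{LP} that the converse is true (see also \cite[Problem~14.53]{Kourovka}), and they proved it for $n=2$. The case $n=3$ is due to A. Abdollahi and M. Soleimani Malekan (\cite{AM}). The conjecture is also known for compact $p$-adic analytic groups (\cite{KOTVW}).

As shown in \cite{AM}, the problem is equivalent to one about finite groups: if almost all elements of a coset satisfy $x^n=1$, must they all do so? A statement of this kind is called a {\it probability gap}. T. J. Laffey obtained gaps in \cite{L3} and \cite{Lp} for $x^3=1$, and for $x^p=1$ in groups that are not $p$-groups, where $p$ is a prime. A. Mann and C. Mart\'{\i}nez obtained one in \cite{MM} for every $n$, provided that the number of generators is bounded. On the other hand, for every $n$ that is not square-free, V. Yankovskiy has recently constructed finite $p$-groups of bounded derived length showing that there is no gap (\cite{Y}). He asks in \cite[Section~12.1]{Y} what happens for square-free $n$.

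In this paper we answer that question for solvable groups, with no restriction on the number of generators. Here a profinite group is called {\it solvable} if its derived length is finite. The hypothesis that we actually need is weaker.

\begin{ThmA}
Let $n$ be a square-free integer. Let $G$ be a profinite group having an open prosolvable subgroup whose Sylow $r$-subgroups are solvable for every prime $r$ dividing $n$. If $\mu(X_n(G))>0$, then $X_n(G)$ contains a coset of an open subgroup. In fact, the union of all such cosets has the same measure as $X_n(G)$.
\end{ThmA}

Theorem~A is derived from the following result on finite groups.

\begin{ThmB}
Let $n$ be a square-free integer and $d$ a positive integer. Then there exists $\varepsilon=\varepsilon(n,d)>0$ with the following property. Let $G$ be a finite group, $t\in G$, and $N$ a solvable normal subgroup of $G$ whose Sylow $r$-subgroups have derived length at most $d$ for every prime $r$ dividing $n$. If some element $g$ of $tN$ satisfies $g^n\neq 1$, then at least $\varepsilon|N|$ elements of $tN$ do so.
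\end{ThmB}

When $n$ is a prime, the essential tool is a theorem of E. I. Khukhro on splitting automorphisms (\cite{Kh}). The difficulty lies in composite values of $n$. An element of order $p^2$ survives in a coset only if it commutes with a suitable $p'$-element, and we must rule out that this happens for just a tiny proportion of the $p'$-elements. We do so by an induction along a normal series, based on a fixed-point statement for coprime actions (Proposition~\ref{fixedpoint}).

Combining Theorem~A with the examples in \cite{Y}, we determine the exponents for which the conjecture holds in solvable groups.

\begin{ThmC}
For a positive integer $n$, the following conditions are equivalent.
\begin{enumeratei}
\item The integer $n$ is square-free.
\item For every solvable profinite group $G$ with $\mu(X_n(G))>0$, the set $X_n(G)$ contains a coset of an open subgroup.
\item For every $d$ there exists $\varepsilon>0$ such that, in every finite solvable group of derived length at most $d$ whose exponent does not divide $n$, the proportion of solutions of $x^n=1$ is at most $1-\varepsilon$.
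\end{enumeratei}
\end{ThmC}

We point out that we do not settle the conjecture for arbitrary profinite groups and square-free $n$. For odd $n$, it is proved in \cite{AM} that it would be enough to have a gap for all finite solvable groups; so what is missing in that case is the independence of $\varepsilon(n,d)$ from $d$. Already for $n$ prime, this would bound the index of a nontrivial Hughes subgroup in terms of the prime, which is a long-standing open problem (see \cite{AM}, and \cite{HVL} for its history). Our result gives such a bound in terms of $n$ and $d$ (Corollary~\ref{hughes}).

\section{Preliminary results and an example}\label{Sect 2}

Until Section~\ref{Sect 6} the groups under study are finite. We fix a square-free integer $n>1$ (the case $n=1$ is trivial) and a positive integer $d$, and we write $\pi$ for the set of primes dividing $n$. For an element $g$ and a prime $r$, we denote by $g_r$ and $g_{r'}$ the $r$-part and the $r'$-part of $g$. We will use without comment that, in a coprime action, the fixed points in a quotient are covered by fixed points.

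Our first lemma concerns cosets consisting of solutions. Part (a) is the usual centralizer argument for cosets of this kind (compare \cite[Lemma~2.2]{CCLPSV}).

\begin{lemma}\label{cosets}
Let $T$ be a normal subgroup of a group $G$, and let $g\in G$ be such that $(gy)^n=1$ for all $y\in T$. Then the following conclusions hold.
\begin{enumeratei}
\item If $T$ is a $\pi'$-group, then all the elements of $gT$ are conjugate to $g$.
\item If $T$ is an abelian $r$-group for some $r\in\pi$, then $T/[T,g]$ is elementary abelian. Moreover, the conjugacy class of $gy$ depends only on the image of $y\in T$ in $T/[T,g]$.
\end{enumeratei}
\end{lemma}

\begin{proof}
If $y\in\cent Tg$, then $y^n=(gy)^n=1$. So in (a) we have $\cent Tg=1$, and the $|T|$ conjugates of $g$ under $T$ fill the coset $gT$.

In (b), we have $1=(gy)^n=y^{g^{n-1}}\cdots y^gy\equiv y^n$ modulo $[T,g]$. As $r^2$ does not divide $n$, the first claim follows. For the second, note that $(gy)^z=g[g,z]y$ for $z\in T$, and that $z\mapsto[g,z]$ is an endomorphism of $T$ with image $[T,g]$.
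\end{proof}

\begin{lemma}\label{series}
Let $N$ be a solvable group whose Sylow $r$-subgroups have derived length at most $d$ for all $r\in\pi$. Then $N$ has a series of characteristic subgroups, of length bounded in terms of $n$ and $d$, in which every factor is either a $\pi'$-group or an abelian $r$-group for some $r\in\pi$.
\end{lemma}

\begin{proof}
The $r$-length of a solvable group is at most the derived length of a Sylow $r$-subgroup; this is due to P. Hall and G. Higman for odd $r$ (\cite{HH}) and to E. G. Bryukhanova for $r=2$ (\cite{Br}). Take the upper $r$-series of $N$ for one prime $r\in\pi$. Refine each of its $r'$-factors by the upper series for a second prime in $\pi$, and so on. Finally, refine every factor that is an $r$-group with $r\in\pi$ by its derived series.
\end{proof}

Recall that, for a prime $r$, an automorphism $\varphi$ of a group $H$ with $\varphi^r=1$ is {\it splitting} if $uu^{\varphi}\cdots u^{\varphi^{r-1}}=1$ for all $u\in H$; the trivial automorphism is allowed. If $a$ normalizes $H$ and $(au)^r=1$ for all $u\in H$, then conjugation by $a$ is such an automorphism. The main theorem of \cite{Kh} therefore yields the following.

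\begin{theorem}[Khukhro]\label{khukhro}
Let $r$ be a prime, and let $H$ be a subgroup of derived length at most $d$ normalized by an element $a$. If $(au)^r=1$ for all $u\in H$, then $H$ is nilpotent of class at most $c(r,d)$, a number depending only on $r$ and $d$.
\end{theorem}

\begin{remark}\label{example}
In this situation the exponent of $H$ is not bounded. For example, let $\zeta$ be a primitive $r$-th root of unity, and let an element $a$ of order $r$ act on $H=\Z[\zeta]/r^M\Z[\zeta]$ as multiplication by $\zeta$. Then the coset $aH$ consists of elements of order $r$, whatever $M$ is. For this reason it is important that the bound in the next lemma does not depend on $M$.
\end{remark}

We will use the following theorem of R. Brauer (\cite{Brauer}). Given a prime $r$ and positive integers $f$ and $c$, there is a number $B$ such that any $f$ homogeneous polynomials over $\Q_r$, of degrees between $1$ and $c$ and in at least $B$ variables, have a nontrivial common zero.

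\begin{lemma}\label{forms}
Given a prime $r$ and positive integers $f,c,k$, there exists $K$ with the following property. For any $f$ multilinear forms $(\Z^K)^c\to\Z$ and any $M\geq1$, there are $k$ vectors in $\Z^K$, linearly independent modulo $r$, such that each form vanishes modulo $r^M$ on every $c$-tuple of these vectors (repetitions allowed).
\end{lemma}

\begin{proof}
Let $B$ be given by Brauer's theorem for $fk^c$ polynomials, and split $K=kB$ coordinates into $k$ blocks of size $B$. We choose $\alpha_1,\dots,\alpha_k\in\Z_r^K$ successively, with $\alpha_l$ supported on the $l$-th block. We require the forms to vanish on all $c$-tuples from $\{\alpha_1,\dots,\alpha_l\}$ that involve $\alpha_l$. These are at most $fk^c$ homogeneous equations in $\alpha_l$, of degrees between $1$ and $c$. So they have a nonzero solution, which we scale to be integral and nonzero modulo $r$. The vectors obtained are independent modulo $r$ because their supports are disjoint, and it remains to replace them by integer vectors congruent to them modulo $r^M$.
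\end{proof}

\section{When $G$ has prime-power order}\label{Sect 3}

In this section we prove the case of Theorem~B in which a single prime is involved. The argument is a standard use of Higman's lemma on deleting variables (see \cite[Chapter~3]{N}), whose proof we include.

\begin{proposition}\label{pgroup}
For every prime $r$ there exists $\delta(r,d)>0$ with the following property. Let $P=\langle a\rangle H$ be an $r$-group, where $H$ is a normal subgroup of derived length at most $d$. If some element of $aH$ has nontrivial $r$-th power, then at least $\delta(r,d)|H|$ of them do.
\end{proposition}

\begin{proof}
Passing to a quotient cannot increase the proportion in question. So we may assume that the hypothesis fails in every proper quotient of $P$, and also that $a^r\neq1$. Let $Z$ be a central subgroup of order $r$ in $P$. All $r$-th powers of elements of $aH$ lie in $Z$; hence $H$ has class at most $c(r,d)+1$, by Theorem~\ref{khukhro} applied in $P/Z$. Set $k=c(r,d)+2$.

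Consider the free group on $x,y_1,\dots,y_k$, and let $Y$ be the normal closure of the $y_l$. For $I\subseteq\{1,\dots,k\}$, write $y_I$ for the product of the $y_l$ with $l\in I$, in increasing order. Let $\rho_l$ be the endomorphism that sends $y_l$ to $1$ and fixes the other generators, and put $\partial_l(w)=w\,\rho_l(w)^{-1}$. Define
$$w^*=\partial_k\cdots\partial_1\big((xy_1\cdots y_k)^r\big).$$
This is a product of $2^k$ factors $(xy_I)^{\pm r}$, in which each subset $I$ occurs exactly once. The $\rho_l$ are commuting idempotents, so each of them kills $w^*$. Thus $w^*$ lies in $Y$, which is free on the conjugates $y_l^{x^e}$, and every nonconstant monomial in the Magnus expansion of $w^*$ involves all $k$ indices. It follows that $w^*\in\gamma_k(Y)$.

Now substitute $a$ for $x$, and independent uniformly distributed elements of $H$ for the $y_l$. Then $w^*$ becomes trivial. Since the factor corresponding to $I=\emptyset$ is $a^{\pm r}\neq1$, there is always a nonempty $I$ with $(ay_I)^r\neq1$. For each nonempty $I$, the element $ay_I$ is uniformly distributed in $aH$. Hence we can take $\delta(r,d)=2^{-k}$.
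\end{proof}

\section{When the action is coprime}\label{Sect 4}

Let $C$ be an abelian group and $b$ a positive integer. We say that a subset $\mathcal Y$ of $C$ is {\it $b$-reducible} if, whenever $y_1,\dots,y_L\in C$ and $y_1\cdots y_L\in\mathcal Y$, there are integers $e_1,\dots,e_L$, at most $b$ of them nonzero, with $y_1^{e_1}\cdots y_L^{e_L}\in\mathcal Y$. In this case, for every subgroup $C_0$ of $C$, the set $\mathcal Y\cap C_0$ is $b$-reducible in $C_0$.

The next result finds a point of such a set that is fixed by many independent elements of an acting group. We stress that the set is not assumed to be invariant under the action.

\begin{proposition}\label{fixedpoint}
Given a prime $r$ and integers $b,k\geq1$ and $c\geq0$, there exists $K=K(r,b,c,k)$ with the following property. Let $U=\langle a,u_1,\dots,u_K\rangle$ be an $r$-group with $a^r=1$, acting on an abelian $r'$-group $T$. Let $U_0$ be the normal closure of $u_1,\dots,u_K$ in $U$, and assume that $\gamma_{c+1}(U_0)$ acts trivially on $T$. Let $\mathcal Y$ be a nonempty $b$-reducible subset of $\cent Ta$. Finally, let $\theta$ be a homomorphism from $U_0$ to an $\F_r$-vector space such that $\theta(u_1),\dots,\theta(u_K)$ are linearly independent.

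Then there exist $y\in\mathcal Y$ and $v_1,\dots,v_k\in\langle u_1,\dots,u_K\rangle$ such that every $v_l$ fixes $y$ and $\theta(v_1),\dots,\theta(v_k)$ are linearly independent.
\end{proposition}

\begin{proof}
We argue by induction on $c$. If $c=0$, then $U_0$ acts trivially and $K=k$ will do. So let $c\geq1$, set $k_1=K(r,b,c-1,k)$, and let $K$ be given by Lemma~\ref{forms} for $br^{c+1}$ forms of degree $c$ and $k_1$ vectors. We use bars for images in ${\rm Aut}(T)$.

The group $Z=\gamma_c(\overline{U_0})$ is abelian and normal in $\overline U$. The primitive idempotents of $\Q Z$ lie in $\Z[1/r]Z$, and they correspond to the subgroups $D$ of $Z$ with $Z/D$ cyclic. They give a direct decomposition $T=\prod_DT_D$ in which $D$ acts trivially on $T_D$, and $a$ permutes the factors as it permutes the subgroups $D$.

Take $y\in\mathcal Y$, and write $y=\prod_{\mathcal O}y_{\mathcal O}$, where $\mathcal O$ runs over the $\langle a\rangle$-orbits of subgroups $D$ and $y_{\mathcal O}\in\prod_{D\in\mathcal O}T_D$. Each $y_{\mathcal O}$ is fixed by $a$, because $y$ is. Since $\mathcal Y$ is $b$-reducible, we can change $y$ inside $\mathcal Y$ so that at most $b$ of the $y_{\mathcal O}$ are nontrivial. The corresponding orbits contain at most $br$ subgroups $D$. Hence, for some $M$, there are homomorphisms $\chi_1,\dots,\chi_{br}:Z\to\Z/r^M\Z$ whose common kernel $Z_0$ fixes $y$.

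For $\alpha\in\Z^K$, put $u(\alpha)=u_1^{\alpha_1}\cdots u_K^{\alpha_K}$. As $\overline{U_0}$ has class at most $c$, for all $\nu\leq br$ and $e_1,\dots,e_c\in\{0,\dots,r-1\}$ the map
$$(\alpha^{(1)},\dots,\alpha^{(c)})\longmapsto\chi_\nu\Big(\overline{\big[u(\alpha^{(1)})^{a^{e_1}},\dots,u(\alpha^{(c)})^{a^{e_c}}\big]}\Big)$$
is multilinear. We lift these $br^{c+1}$ maps to integer-valued multilinear forms. Lemma~\ref{forms} then provides vectors $\beta_1,\dots,\beta_{k_1}$, independent modulo $r$, on which all the displayed maps vanish. Set $u'_l=u(\beta_l)$, so that the $\theta(u'_l)$ are linearly independent.

Let $U'=\langle a,u'_1,\dots,u'_{k_1}\rangle$, and let $U'_0$ be the subgroup generated by the conjugates $(u'_l)^{a^e}$; this is the normal closure of the $u'_l$ in $U'$. The image of $\gamma_c(U'_0)$ in ${\rm Aut}(T)$ is generated by the images of the simple commutators of weight $c$ in these conjugates, so it lies in $Z_0$. Therefore $y$ belongs to $T'=\cent T{\gamma_c(U'_0)}$, which is a $U'$-invariant subgroup of $T$. The set $\mathcal Y\cap T'$ is nonempty and $b$-reducible in $\cent{T'}a$, and the conclusion follows by applying the inductive hypothesis to the action of $U'$ on $T'$.
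\end{proof}

\section{Theorem B}\label{Sect 5}

We now set up the proof of Theorem~B. We may assume that $G=\langle t\rangle N$ and $N\neq1$. Put $X=tN$, which is a union of conjugacy classes of $G$, and call an element $g\in X$ {\it bad} if $g^n\neq1$. By hypothesis $X$ contains a bad element. Throughout this section, {\it bounded} means bounded in terms of $n$ and $d$.

As in Proposition~\ref{pgroup}, we may pass to a quotient and assume that the image of $X$ has no bad elements in any proper quotient of $G$ (if $N$ becomes trivial, there is nothing to prove). Choose a minimal normal subgroup $V$ of $G$ contained in $N$. Then $V$ is elementary abelian and
\begin{equation}\label{power}
g^n\in V\quad\text{for all }g\in X.
\end{equation}
Applying Lemma~\ref{series} to $N/V$, we obtain a series
$$1=A_0<A_1=V\leq A_2\leq\dots\leq A_m=N$$
of normal subgroups of $G$, with $m$ bounded. Writing $T_j=A_j/A_{j-1}$, for $j\geq2$ the factor $T_j$ is either a $\pi'$-group or an abelian $r$-group with $r\in\pi$.

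We say that $g\in X$ is {\it $j$-bad} if the coset $gA_j$ contains a bad element. This depends only on the conjugacy class of $gA_j$ in $G/A_j$, so we use the same term for the image of $g$ in that quotient. Our goal is the following statement.

\begin{proposition}\label{layer}
For $1\leq j\leq m$ there exists $\delta_j>0$, depending only on $n$, $d$ and $j$, with the following property. If $g\in X$ is $(j-1)$-bad and $Y$ is a subgroup of $T_j$, then $gy$ is $(j-1)$-bad for at least $\delta_j|Y|$ elements $y\in Y$.
\end{proposition}

The proof is by induction on $j$, and it needs two lemmas. Note first that for $g\in X$ and $y\in V$ we have
\begin{equation}\label{norm}
(gy)^n=g^n\,\nu_g(y),
\end{equation}
where $\nu_g(y)=y^{g^{n-1}}\cdots y^gy$ defines an endomorphism of $V$.

\begin{lemma}\label{reducible}
Assume that Proposition~$\ref{layer}$ holds for the index $i$, and that either $i=1$ or $T_i$ is an abelian $s$-group with $s\in\pi$. Then there is a bounded integer $b$ such that, for every $x\in X$, the set
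$\{y\in T_i : xy\text{ is }(i-1)\text{-bad}\}$
is $b$-reducible in $T_i$.
\end{lemma}

\begin{proof}
Suppose that $xy_1\cdots y_L$ is $(i-1)$-bad. If $i=1$, then \eqref{norm} shows that either $x$ or some $xy_l$ is bad; so $b=1$ will do.

Let $i\geq2$. By \eqref{power} and Lemma~\ref{cosets}(b), whether $xy_1^{e_1}\cdots y_L^{e_L}$ is $(i-1)$-bad depends only on the exponents modulo $s$. Choose an $(i-1)$-bad element $g$ of this form with as few nonzero exponents as possible. Discarding the other indices, we may assume that all $L$ exponents are nonzero. Proposition~\ref{layer}, applied to $g$ and $Y=\langle y_1,\dots,y_L\rangle$, shows that a proportion at least $\delta_i$ of the vectors in $\F_s^L$ give $(i-1)$-bad elements. By minimality, none of these vectors has a zero coordinate. Thus $\delta_i\leq(1-1/s)^L\leq(1-1/n)^L$, and $L$ is bounded.
\end{proof}

For the second lemma we need some more notation. Fix $j\geq2$ such that $T_j$ is an abelian $r$-group with $r\in\pi$, and fix a $(j-1)$-bad element $g$. By Lemma~\ref{cosets}(b), the group $W=T_j/[T_j,g]$ is an $\F_r$-vector space. Let $\theta:A_j\to W$ be the natural homomorphism, and let $W_0$ be a subspace of $W$.

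For $0\leq i\leq j-1$, a {\it frame of level $i$ and size $k$} is a tuple $(x;u_1,\dots,u_k)$, with $x\in gA_{j-1}$ and $u_1,\dots,u_k\in A_j$, that satisfies the following conditions.
\begin{enumerate}[\upshape (F1)]
\item The element $x$ is $i$-bad.
\item The vectors $\theta(u_1),\dots,\theta(u_k)$ are linearly independent and lie in $W_0$.
\item The image of $\langle x_r,u_1,\dots,u_k\rangle$ in $G/A_i$ is an $r$-group centralizing the image of $x_{r'}$.
\end{enumerate}
These conditions involve only the images of $x$ and of the $u_l$ in $G/A_i$. The next lemma lowers the level of a frame, at the cost of reducing its size.

\begin{lemma}\label{descent}
Let $1\leq i\leq j-1$, and assume that Proposition~$\ref{layer}$ holds for the index $i$. For every $k$ there exists $K$, depending only on $n$, $d$, $i$ and $k$, such that the existence of a frame of level $i$ and size $K$ implies the existence of a frame of level $i-1$ and size $k$.
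\end{lemma}

\begin{proof}
Let $(x;u_1,\dots,u_K)$ be a frame of level $i$, where $K\geq k$ will be specified below. Replacing $x$ by another element of $xA_i$, we may assume that $x$ is bad. From now on we work in $G/A_{i-1}$, and we write
$$T=T_i,\qquad a=x_r,\qquad h=x_{r'},\qquad U=\langle a,u_1,\dots,u_K\rangle.$$
By (F3), the group $UT/T$ is an $r$-group centralized by $h$. Observe that multiplying the $u_l$ by elements of $T$ does not affect (F2).

Assume first that $T$ is an $r$-group. Then the $r'$-element $h$ acts coprimely on the $r$-group $UT$, so each coset $u_lT$ contains an element centralizing $h$. These elements, together with $x$, form a frame of level $i-1$.

We may thus assume that $T$ is an $r'$-group. A Sylow $r$-subgroup of $UT$ containing $a$ is a complement for $T$. Replacing each $u_l$ by the element of $u_lT$ in this complement, we arrange that $U$ is an $r$-group. Now $U$ acts by conjugation on the coset $hT$, whose size is coprime to $r$; hence $U$ fixes some $h_0\in hT$. Write $h=h_0y_0$ with $y_0\in T$. Both $h$ and $h_0$ commute with $a$, so $y_0\in\cent Ta$. Set $x_0=h_0a$, so that $x=x_0y_0$. Since $\langle h\rangle T$ is an $r'$-group, for every $y\in\cent Ta$ we have
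\begin{equation}\label{parts}
x_0y\in xT,\qquad (x_0y)_r=a,\qquad (x_0y)_{r'}=h_0y.
\end{equation}

If $i\geq2$ and $T$ is a $\pi'$-group, then $x_0$ is conjugate to $x$ by Lemma~\ref{cosets}(a). In this case $(x_0;u_1,\dots,u_k)$ is a frame of level $i-1$.

In the remaining case Lemma~\ref{reducible} applies. It shows that
$$\mathcal Y=\{y\in\cent Ta : x_0y\text{ is }(i-1)\text{-bad}\}$$
is $b$-reducible in $\cent Ta$ for a bounded $b$. Also, $\mathcal Y$ contains $y_0$.

Let $U_0$ be the normal closure of the $u_l$ in $U$. This is an $r$-subgroup of $N/A_{i-1}$, so its derived length is at most $d$. For $u\in U_0$, the element $x_0u$ lies in the image of $X$, and its $r$-part is $au$. By \eqref{power} its $n$-th power lies in the $r'$-group $T$, whence $(au)^n=1$. As $n$ is square-free, we get $(au)^r=1$ for all $u\in U_0$. In particular $a^r=1$, and Theorem~\ref{khukhro} shows that $U_0$ has class at most $c(r,d)$.

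We now take $K$ to be at least $K(r,b,c(r,d),k)$, and we apply Proposition~\ref{fixedpoint}. We obtain $y\in\mathcal Y$ and elements $v_1,\dots,v_k$ of $\langle u_1,\dots,u_K\rangle$ that centralize $y$ and have linearly independent images in $W_0$. The $r$-group $\langle a,v_1,\dots,v_k\rangle$ centralizes both $h_0$ and $y$. In view of \eqref{parts}, the tuple $(x_0y;v_1,\dots,v_k)$ is a frame of level $i-1$.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{layer}$]
Let $j=1$. By \eqref{norm}, the elements $y\in Y$ with $(gy)^n=1$ form either the empty set or a coset of $Y\cap\ker\nu_g$. This set does not contain $1$, so we can take $\delta_1=1/2$. If $j\geq2$ and $T_j$ is a $\pi'$-group, then Lemma~\ref{cosets}(a) shows that $gy$ is $(j-1)$-bad for every $y\in T_j$.

So let $j\geq2$, let $T_j$ be an abelian $r$-group with $r\in\pi$, and assume the result for all smaller indices. Keep the notation $W$ and $\theta$ introduced above. By Lemma~\ref{cosets}(b), there is a subset $\Omega$ of $W$ such that, for $u\in A_j$, the element $gu$ is $(j-1)$-bad if and only if $\theta(u)\in\Omega$. Note that $0\in\Omega$. We claim that, for a suitable bounded integer $K$, every $K$-dimensional subspace $W_0$ of $W$ contains a nonzero vector of $\Omega$.

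Choose a bounded $k\geq1$ with $r^{-k}<\delta(r,d)$, where $\delta(r,d)$ is as in Proposition~\ref{pgroup}. We have $T_j=\cent{T_j}{g_{r'}}[T_j,g_{r'}]$ and $[T_j,g_{r'}]\leq[T_j,g]$. Therefore a basis of $W_0$ lifts to elements $u_1,\dots,u_K$ of $A_j$ that centralize $g_{r'}$ modulo $A_{j-1}$, and $(g;u_1,\dots,u_K)$ is a frame of level $j-1$. If $K$ is large enough in terms of $n$ and $d$, then $j-1$ applications of Lemma~\ref{descent} produce a frame $(x;v_1,\dots,v_k)$ of level $0$.

Thus $x$ is bad, and $P=\langle x_r,v_1,\dots,v_k\rangle$ is an $r$-subgroup of $G$ centralizing $x_{r'}$. Let $H\leq A_j$ be the normal closure of the $v_l$ in $P$. Since $x$ acts trivially on $W$, the image $\theta(H)$ is the $k$-dimensional subspace of $W_0$ spanned by the $\theta(v_l)$. For $u\in H$, the element $xu$ has $r$-part $x_ru$ and $r'$-part $x_{r'}$. We distinguish two cases.
\begin{itemize}
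\item If $(x_{r'})^n\neq1$, then $xu$ is bad for every $u\in H$.
\item Otherwise, $xu$ is bad exactly when $(x_ru)^r\neq1$. This happens for $u=1$, and so it happens for at least $\delta(r,d)|H|$ elements $u\in H$ by Proposition~\ref{pgroup}.
\end{itemize}
As $H\cap\ker\theta$ has only $r^{-k}|H|$ elements, in both cases we find $u\in H$ such that $xu$ is bad and $\theta(u)\neq0$. Since $x\in gA_{j-1}$, the element $gu$ is $(j-1)$-bad. Hence $\theta(u)$ is a nonzero vector of $\Omega\cap W_0$, and our claim is proved.

Finally, let $W_1$ be the image of $Y$ in $W$. It is enough to show that $|\Omega\cap W_1|\geq r^{-K}|W_1|$. If $\dim W_1<K$, this holds because $0\in\Omega$. Otherwise, every nonzero vector of $W_1$ lies in the same number of $K$-dimensional subspaces of $W_1$. By the claim, $\Omega$ then contains a proportion at least $1/(r^K-1)$ of the nonzero vectors of $W_1$, and the desired inequality follows.
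\end{proof}

We can now prove Theorem~B, whose statement we recall.

\begin{ThmB}
Let $n$ be a square-free integer and $d$ a positive integer. Then there exists $\varepsilon=\varepsilon(n,d)>0$ with the following property. Let $G$ be a finite group, $t\in G$, and $N$ a solvable normal subgroup of $G$ whose Sylow $r$-subgroups have derived length at most $d$ for every prime $r$ dividing $n$. If some element $g$ of $tN$ satisfies $g^n\neq 1$, then at least $\varepsilon|N|$ elements of $tN$ do so.
\end{ThmB}

\begin{proof}
Make the reductions described at the beginning of this section, and let $p_j$ be the proportion of $j$-bad elements in $X$. Then $p_m=1$, whereas $p_0$ is the proportion of bad elements. The $j$-bad elements form a union of cosets of $A_j$, each of which contains a bad element. Applying Proposition~\ref{layer} to that element, with $Y=T_j$, we get $p_{j-1}\geq\delta_jp_j$. Hence $p_0\geq\delta_1\cdots\delta_m$, and the result follows because $m$ is bounded.
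\end{proof}

The {\it generalized Hughes subgroup} $H_n(G)$ is the subgroup generated by the elements $g\in G$ with $g^n\neq1$. Taking $N=G$ in Theorem~B, we obtain the following.

\begin{corollary}\label{hughes}
Let $n$ be square-free, and let $G$ be a finite solvable group whose Sylow $r$-subgroups have derived length at most $d$ for every prime $r$ dividing $n$. Then either $H_n(G)=1$ or $|G:H_n(G)|\leq1/\varepsilon(n,d)$.
\end{corollary}

\section{When $G$ is profinite}\label{Sect 6}

It remains to prove Theorems A and C. The passage between gaps for finite groups and cosets in profinite groups follows the same lines as in \cite{AM}.

\begin{ThmA}
Let $n$ be a square-free integer. Let $G$ be a profinite group having an open prosolvable subgroup whose Sylow $r$-subgroups are solvable for every prime $r$ dividing $n$. If $\mu(X_n(G))>0$, then $X_n(G)$ contains a coset of an open subgroup. In fact, the union of all such cosets has the same measure as $X_n(G)$.
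\end{ThmA}

\begin{proof}
Passing to the core, we find an open normal prosolvable subgroup $H$ of $G$ and an integer $d$ such that the Sylow $r$-subgroups of $H$ have derived length at most $d$ for all $r$ dividing $n$. Put $\varepsilon=\varepsilon(n,d)$; we may assume $\varepsilon<1$. The union of the open cosets contained in $X_n(G)$ is the interior of $X_n(G)$. Let $S$ be the complement of this interior in $X_n(G)$, which is a closed set. We have to show that $\mu(S)=0$, so assume the contrary.

Since $S$ is closed, $\mu(S)$ is the infimum of $\mu(SN)$ over the open normal subgroups $N$ of $G$ contained in $H$. Choose such an $N$ with $\mu(S)>(1-\varepsilon)\mu(SN)$. Then one of the cosets $tN$ that make up $SN$ satisfies
$$\mu(S\cap tN)>(1-\varepsilon)\mu(N).$$
Let $L\leq N$ be an open normal subgroup of $G$. In the image of $tN$ in $G/L$, the proportion of elements with nontrivial $n$-th power is less than $\varepsilon$. By Theorem~B there are no such elements; that is, $g^n\in L$ for all $g\in tN$. As $L$ is arbitrary, we get $tN\subseteq X_n(G)$. So $tN$ lies in the interior of $X_n(G)$, which is impossible because it meets $S$.
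\end{proof}

\begin{ThmC}
For a positive integer $n$, the following conditions are equivalent.
\begin{enumeratei}
\item The integer $n$ is square-free.
\item For every solvable profinite group $G$ with $\mu(X_n(G))>0$, the set $X_n(G)$ contains a coset of an open subgroup.
\item For every $d$ there exists $\varepsilon>0$ such that, in every finite solvable group of derived length at most $d$ whose exponent does not divide $n$, the proportion of solutions of $x^n=1$ is at most $1-\varepsilon$.
\end{enumeratei}
\end{ThmC}

\begin{proof}
Condition (a) implies (b) by Theorem~A, and it implies (c) by Theorem~B.

Suppose that $n$ is not square-free. By \cite[Theorem~1]{Y}, there exist an integer $d$ and finite nilpotent groups $G_1,G_2,\dots$ of derived length at most $d$ such that the proportion $\eta_i$ of elements $g\in G_i$ with $g^n\neq1$ satisfies $0<\eta_i\leq2^{-i}$. Thus (c) fails. Moreover, $G=\prod_iG_i$ is a solvable profinite group, and
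$$\mu(X_n(G))=\prod_i(1-\eta_i)>0.$$
An open subgroup of $G$ contains some factor $G_i$, so each of its cosets projects onto $G_i$ and is not contained in $X_n(G)$. Hence (b) fails as well.
\end{proof}

\end{document}
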